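\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\N{{\cal N}}
\def\cH{{\cal H}}
\def\V{{\cal V}}
\def\eps{\epsilon}

\title{Gravitational waves in a radiation dominated brane universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the single brane model of Randall and Sundrum, numerical integrations suggest a flat spectrum for the gravitational waves that enter the Hubble radius at high energy. I derive here the high frequency form of their transfer function from the five-dimensional equations, and prove that the remainder vanishes. The decelerating brane holds the gravitons in a tower of Airy levels until well into the low energy era. Each level then feeds the massless graviton with a universal amplitude. The final amplitude, divided by its four-dimensional value, is asymptotically an almost periodic function of the cube root of the frequency, and its phases are obtained in closed form. For a generic excitation, the resulting fringes persist to arbitrarily high frequency.
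\end{abstract}

\section{Homogeneous background and tensor modes}

In the model of Randall and Sundrum \cite{rs}, our Universe is a mirror-symmetric brane of tension $\sigma$ which bounds an Anti-de Sitter spacetime of radius $\ell$. Its expansion obeys $H^2\ell^2=2\rho/\sigma+\rho^2/\sigma^2$ \cite{friedmann}. Its gravitational waves are known exactly in a de Sitter phase \cite{lmw}, whereas the review \cite{langlois} leaves their quantitative evolution in the radiation era open. I consider this era, for a spatially flat brane with neither dark radiation nor anisotropic stress.

The bulk metric is $(\ell/z)^2(-dt^2+d{\bf x}^2+dz^2)$, with $z>z_b=\ell/a$. In terms of the conformal time $\eta$, counted from the big bang, the brane moves according to $\dot t_b=\cosh\theta$ and $\dot z_b=-\sinh\theta$, where $\sinh\theta=H\ell$. For a mode of comoving wavenumber $k$, let
\[
K=k\ell/a_\sigma,\qquad Z=(\rho/\sigma)^{1/4},
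\]
where $a_\sigma$ is the scale factor at $\rho=\sigma$. The parameter $K$ is proportional to the observed frequency and is large throughout. In units where $k=1$,
\beq
z_b=KZ,\qquad \cosh\theta=1+Z^4,\qquad K\dot Z=-Z^2\sqrt{2+Z^4}.
\label{bg}
\eeq
Hence $\eta\asymp K/(Z+Z^3)$, where $\asymp$ means equality up to factors bounded above and below. The deceleration $\kappa\equiv-\dot\theta=4Z^3/K$ decreases and satisfies $\kappa\le 4/(3\eta)$. One has $Z^3\simeq K/(3\eta)$ for $\eta\ll K$, and $z_b\simeq K^2/(\sqrt2\,\eta)$ for $\eta\gg K$. The origin of $t$ is chosen so that $t_b-\eta=O(K^4/\eta^3)$ at late times.

The tensor amplitude $h$ is a massless bulk field with a Neumann condition on the brane. The variable $\psi=K^2z^{-3/2}h$ therefore satisfies
\beq
\psi_{tt}-\psi_{zz}+\Big(1+\frac{15}{4z^2}\Big)\psi=0 .
\label{poincare}
\eeq
As in \cite{kt}, the brane can be straightened by relabelling the null lines. Define $(\eta,\xi)$ in the bulk by $t\pm z=(t_b\pm z_b)(\eta\pm\xi)$, and let a subscript $\pm$ denote a brane quantity evaluated at $\eta\pm\xi$. The bulk becomes $0<\xi<\eta$, and
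\beq
L\psi\equiv\psi_{\eta\eta}-\psi_{\xi\xi}+U\psi=0,\qquad
U=e^{\theta_--\theta_+}\Big(1+\frac{15}{4z^2}\Big),
\label{wave}
\eeq
\beq
\psi_\xi+\tfrac32\mu\psi=0\quad\hbox{at }\xi=0,\qquad \mu=\frac{\kappa}{4}+\frac1{z_b}.
\label{robin}
\eeq
The size of a real solution is measured by
\[
\N(\eta)^2=\int(\psi_\eta^2+\psi_\xi^2+U\psi^2)\,d\xi .
\]
Nothing enters through the past horizon $\xi=\eta$: by a solution I mean a limit, in this norm, of smooth solutions vanishing near the horizon. It is enough to establish each estimate for the latter. Below, $\|\cdot\|$ is the spatial $L^2$ norm, and $\zeta$ is a smooth cutoff equal to $1$ on $[0,1/2]$ and to $0$ beyond $1$.

\section{High frequency gravitational waves in brane cosmology}

Analytic treatments are available for a slowly moving brane \cite{low} and for a sudden end of inflation \cite{grs}. The modes with $K\gg1$ have been studied numerically. Hiramatsu, Koyama and Taruya \cite{hkt} found that leakage into the bulk compensates the effect of the modified expansion, so that the spectrum is nearly flat. A decreasing spectrum was reported in \cite{in}, but later integrations supported the flat one \cite{kt,hiramatsu,seahra}. The compensation is described as accidental in \cite{hiramatsu}.

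Classical gravitons are known to bounce many times on a relativistic brane \cite{bounce,kt}. The present work rests on the wave version of this fact, which is analogous to the whispering gallery modes of diffraction theory \cite{bb}. Introduce
\beq
\eps=K^{-1/3}Z=\Big(\frac{\rho}{\sigma p\ell}\Big)^{1/3},\qquad
\delta=\frac{K^{-1/3}}{Z}=\Big(\frac{\rho\,p^2\ell^2}{\sigma}\Big)^{-1/6},
\eeq
where $p=k/a$. The {\it trapped regime} is the period when both are small. It begins after Hubble crossing and lasts until $\rho/\sigma\sim K^{-4/3}$. Its natural variables are
\beq
\lambda=\frac1{2\eps},\qquad y=\frac\xi\lambda,\qquad
s=2K^{1/3}\int_0^Z\frac{dx}{\sqrt{2+x^4}} .
\eeq
The variable $s$ satisfies $\dot s=-1/(2\lambda^2)$, and decreases from $\beta K^{1/3}$ to $0$, with
\beq
\beta=\frac{\Gamma(1/4)^2}{2^{5/4}\sqrt\pi}\simeq3.118 .
\eeq
Let $-\alpha_n$ be the zeros of ${\rm Ai}'$, so that $\alpha_0\simeq1.019$ and $\alpha_1\simeq3.248$. The normalized functions $e_n(y)\propto{\rm Ai}(y-\alpha_n)$, with $e_n(0)=\alpha_n^{-1/2}$, are the Neumann eigenbasis of $-\partial_y^2+y$ on $y>0$. The level amplitudes of a solution are defined by
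\beq
b_n=e^{-i\alpha_ns}\langle e_n,\phi\rangle,\qquad
\phi=\lambda^{1/2}e^{i\eta-i\lambda\dot\lambda y^2/2}(\psi+i\psi_\eta),
\label{bn}
\eeq
with the scalar product of $L^2(dy)$, antilinear on the left. Note that $\sum|b_n|^2\le\N^2$. The results are the following.

\medskip\noindent
{\bf a.} {\it For large $K$, every solution behaves on the brane as
\beq
h=\eta^{-1}\big[{\rm Re}(Ae^{-i\eta})+o(1)\big],\qquad \eta\to\infty .
\label{defA}
\eeq
There are pure numbers $d_n$, with $\sum|d_n|^2=1$, such that for any time $\eta_1$ in the trapped regime
\beq
\Big|A-\sum_nd_nb_n(\eta_1)\Big|\le\omega\,\N(\eta_1).
\label{resa}
\eeq
Here $\omega$ is independent of the solution and tends to zero when $\eps(\eta_1)$ and $\delta(\eta_1)$ do.}

\medskip\noindent
{\bf b.} {\it For the primordial mode, normalized by $h\to1$ on the brane at the big bang, there are pure numbers $c_n$, with $\sum|c_n|^2<\infty$, such that
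\beq
A(K)=\sum_{n=0}^\infty c_nd_n\,e^{-i\alpha_n\beta K^{1/3}}+o(1),\qquad K\to\infty .
\label{resb}
\eeq
The same formula, with other $c_n$, holds for the wave produced by any fixed source acting at $\eta\le\eta_0$.}

\medskip\noindent
{\bf c.} {\it Infinitely many $d_n$ are non-zero. If $\eta_0$ is large enough, then for an open dense set of sources $|A(K)|$ has no limit as $K\to\infty$.}

\medskip
The primordial mode and the class of sources are specified in Section 7. In Einstein's theory the primordial mode is $\sin\eta/\eta$. For equal primordial amplitudes, $|A|^2$ is thus the ratio of the energy spectrum $\Omega_{\rm GW}$ to the standard one. By (\ref{resb}), this ratio is bounded at high frequency, and its average over $K^{1/3}$ tends to $\sum|c_nd_n|^2$. The two lowest levels beat with the phase $6.95\,K^{1/3}$.

The constants $c_n$ and $d_n$ are defined by two problems without parameters, but are not evaluated here. In particular, I do not prove that the products $c_nd_n$ are non-zero for the primordial mode. Section 8 compares with the numerical evidence on this point.

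The derivation uses the Wronskian, as in \cite{grs,kt}. If $\Psi$ satisfies (\ref{robin}), then
\beq
W=i\int(\bar\Psi\psi_\eta-\bar\Psi_\eta\psi)\,d\xi
\qquad\hbox{obeys}\qquad |\dot W|\le\|L\Psi\|\,\|\psi\| .
\label{W}
\eeq
One therefore needs a bound on $\psi$, and a good approximate solution $\Psi$ in each era.

\section{Energy of the perturbations}

Consider $L\psi=S$ and let $E=\N^2-\frac32\mu\psi_b^2$, where $\psi_b=\psi|_{\xi=0}$. Then
\beq
\dot E=\int U_\eta\psi^2\,d\xi-\tfrac32\dot\mu\,\psi_b^2+2\int S\psi_\eta\,d\xi .
\eeq
Since $U\ge1$ and $\psi$ vanishes at $\xi=\eta$, one has $\psi_b^2\le\min(\eta,1)\N^2$. Moreover $\frac32\mu\le1/(2\eta)+3/(2z_b)$. It follows that $\N^2/4\le E\le\N^2$ as long as $z_b\ge6$.

To bound $U_\eta$, observe that $z\ge z_{b-}\ge z_b$ and $0\le-z_\eta\le\sinh\theta_-$. Therefore
\[
\frac{U_\eta}{U}\le-\frac4K(Z_-^3-Z_+^3)+\frac{15}{2K^3}\Big(Z_-+\frac{\sqrt2}{Z_-}\Big).
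\]
If $Z_-\le1$, the last bracket is at most $3/Z$. If $Z_-\ge1$, write $Z_-\le Z+(Z_--Z_+)$ and absorb the difference in the negative term. In both cases $U_\eta/U\le CK^{-3}(Z+1/Z)$. By (\ref{bg}), the time integral of this bound is at most $C(K^{-2}+z_b^{-2})$.

For the boundary term, $-\frac32\dot\mu\le\frac38|\dot\kappa|$, and $\int_1^\infty|\dot\kappa|\,d\eta\le4/3$. For $\eta\le1$ and $K\to\infty$, one has $\frac38|\dot\kappa|\le(\frac12+o(1))\eta^{-2}$ and $E\ge(\frac12-o(1))\N^2$, so that this term is smaller than $2E/\eta$. Gronwall's lemma now gives, uniformly in large $K$ and for $z_b\ge6$,
\beq
\N(\eta)\le C\N(\eta_1)\qquad(S=0,\ \eta\ge\eta_1\ge1),
\label{energy}
\eeq
and, for the retarded solution with a source supported in $\eta\le\eta_0$,
\beq
\N(\eta)\le C_{\eta_0}\min(\eta,1)\int_0^{\eta}\|S\|\,\frac{d\eta'}{\eta'} .
\label{source}
\eeq
In the next three sections, $S=0$ and $\N_1=\N(\eta_1)$.

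\section{Gravitons trapped by the decelerating brane}

Equation (\ref{bg}) gives
\[
2\kappa\lambda^3=1,\qquad \lambda\dot\lambda=\tfrac14\sqrt{\eps^2+2\delta^2},\qquad
\lambda^3\ddot\lambda=-\eps^2/8,
\]
\[
z_b/\lambda=2/\delta^2,\qquad \eps\delta=K^{-2/3},\qquad 1/\eta\asymp\eps^2(\eps+\delta).
\]
In particular $K$, $\eta$ and $z_b$ are all large in the trapped regime. Following the usual lens transformation \cite{lens}, associate with a function $\chi(s,y)$ the wave
\[
\Psi=e^{-i\eta}F,\qquad F=\lambda^{-1/2}e^{i\lambda\dot\lambda y^2/2}\chi .
\]
Direct substitution yields
\beq
e^{i\eta}L\Psi=F_{\eta\eta}+\lambda^{-5/2}e^{i\lambda\dot\lambda y^2/2}\,(i\chi_s-\chi_{yy}+\V\chi),
\eeq
where $\V=\lambda^2(U-1)-\eps^2y^2/8$. The condition (\ref{robin}) becomes
\beq
\chi_y+m\chi=0\quad\hbox{at }y=0,\qquad m=\tfrac34(\eps^2+\delta^2).
\label{m}
\eeq
Suppose that $m$ is bounded, and that $\chi$ and its derivatives are bounded and rapidly decreasing in $y$. Each $\eta$ derivative of $F$ then costs a factor $\lambda^{-2}$ or $1/\eta$, both of which are $O(\eps^2)$. Equations (\ref{W}) and (\ref{energy}) give
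\beq
\begin{split}
W&=\langle\chi,\phi\rangle+O(\eps^2)\N_1,\\
|dW/ds|&\le C\big(\|i\chi_s-\chi_{yy}+\V\chi\|+O(\eps^2)\big)\N_1 .
\end{split}
\label{master}
\eeq

For $\xi\le\eta/2$, the difference $\theta_--\theta_+=2\kappa\xi\,[1+O(\xi^2/\eta^2)]$ is bounded. Since $2\kappa\xi=y/\lambda^2$, $\lambda/\eta=O(m)$ and $z\ge z_b$, one finds in the trapped regime
\[
\V=y+O\big(m(1+y^3)\big).
\]
The deceleration thus acts as a uniform force pressing the gravitons against the brane. Choose
\[
\chi=e^{i\alpha_ns}e^{-my}e_n(y)\,\zeta(2\xi/\eta),
\]
which satisfies (\ref{m}) exactly. The cutoff acts only at $y\gtrsim1/m$, and $m_s=O(m^{3/2})$, so the norm in (\ref{master}) is $O(m)$. Between two times $\eta_1<\eta_2$,
\[
\int m\,|ds|=\frac32K^{-1/3}\int\frac{Z^2+Z^{-2}}{\sqrt{2+Z^4}}\,|dZ|\le2\big[\eps(\eta_1)+\delta(\eta_2)\big].
\]
Consequently, each amplitude is conserved across the whole trapped regime:
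\beq
|b_n(\eta_2)-b_n(\eta_1)|\le C_n\big[\eps(\eta_1)+\delta(\eta_2)\big]\N_1 .
\label{adiabatic}
\eeq
The contribution of the level $n$ to $h$ on the brane has amplitude $\sqrt{2/\alpha_n}\,\eps^2|b_n|$. It decreases as $a^{-2}$, instead of the standard $a^{-1}$.

\section{Release of the trapped gravitons}

The trapped regime ends at $s\sim1$. When $K\to\infty$ at fixed $s$, one has $\eps\to0$, $\delta\to\sqrt2/s$ and $z/\lambda\to y+s^2$. The equation for $\chi$ then becomes
\beq
i\chi_s+\cH\chi=0,\qquad \cH=-\partial_y^2+y+\frac{15}{4(y+s^2)^2},\qquad
\chi_y(0)=-\frac{3\chi(0)}{2s^2}.
\label{schr}
\eeq
I use Kisy\'nski's theorem \cite{kisynski}: a family of self-adjoint operators, locally uniformly bounded below, whose quadratic forms have a fixed domain and are $C^2$ in $s$, generates a unitary evolution. This evolution preserves the operator domains, on which the solutions are continuously differentiable. The theorem applies to (\ref{schr}) for $s>0$.

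For any $L^2$ solution $\chi$ of (\ref{schr}) and any fixed $0<s_-<s_+$,
\beq
\langle\chi,\phi\rangle(s_-)-\langle\chi,\phi\rangle(s_+)=o(1)\,\N_1,\qquad K\to\infty .
\label{transport}
\eeq
Indeed, by unitarity and density one may assume that $\chi$ lies in the domain of $\cH$. Cut it off at large $y$, multiply by $e^{3y/2s^2}$ to obtain a Neumann condition, mollify the even extension, and remove the factor again. This gives a smooth $\tilde\chi$ of compact support which satisfies the boundary condition, and for which $\|\tilde\chi-\chi\|$ and $\|i\tilde\chi_s+\cH\tilde\chi\|$ are arbitrarily small on $[s_-,s_+]$. Equation (\ref{master}), applied to $e^{-(m-3/2s^2)y}\tilde\chi$, then proves (\ref{transport}).

At small $s$, the normalized profile of the massless graviton is
\[
g=\sqrt2\,s^2(y+s^2)^{-3/2}.
\]
For any function $P$, and with $w=y+s^2$,
\[
(i\partial_s+\cH)(gP)=g\Big[iP_s+i\Big(\frac2s-\frac{3s}{w}\Big)P-P_{yy}+\frac3wP_y+yP\Big].
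\]
Take $P=(1-iy^2/2s)\,\zeta(y/\sqrt s)$, which respects the boundary condition. The terms in $1/s$ and $s/w$ cancel. What remains is $g\,O(y+y^2/s^2)$ on $y\le\sqrt s$, whose norm $O(s^{1/2})$ is integrable. Since also $\|gP-g\|=O(s^{3/2})$, Cook's argument \cite{cook} provides a unique solution $\Phi$ of (\ref{schr}) such that
\beq
\|\Phi\|=1,\qquad \|\Phi-g\|=O(s^{3/2})\quad(s\to0).
\label{Phi}
\eeq

At large $s$, a solution of finite energy satisfies
\[
\frac{d}{ds}\langle\chi,\cH\chi\rangle=\frac3{s^3}|\chi(0)|^2-15s\int\frac{|\chi|^2dy}{(y+s^2)^3}
\le\frac C{s^3}\big(\langle\chi,\cH\chi\rangle+C\|\chi\|^2\big).
\]
Hence $\|\chi_y\|$ and $\|\sqrt y\,\chi\|$ stay bounded, and the orbit is relatively compact in $L^2$. An integration by parts shows that $e^{-i\alpha_ns}\langle e_n,\chi\rangle$ has a derivative $O(s^{-2})$, so that it converges. By compactness, the corresponding expansion converges in norm. By density, this extends to all $L^2$ solutions. The numbers $d_n$ are defined by
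\beq
\Big\|\Phi(s)-\sum_n\bar d_n\,e^{i\alpha_ns}e_n\Big\|\to0\qquad(s\to\infty),
\label{dn}
\eeq
and unitarity gives $\sum|d_n|^2=1$.

\section{Late time amplitude on the brane}

The last stage is simpler on the slices of constant $t$, which carry the energy
\[
E_P=\int_{z_b}^\infty\Big[\psi_t^2+\Big(\psi_z+\frac{3\psi}{2z}\Big)^2+\psi^2\Big]dz .
\]
For $z_b\ge6$, it is bounded by a constant times the energy flux of (\ref{poincare}) associated with $\partial_t$. This flux can be evaluated on the slice of constant $\eta$ through the same point of the brane. There $\partial_t=\frac12e^{\theta_+}(\partial_\eta+\partial_\xi)+\frac12e^{-\theta_-}(\partial_\eta-\partial_\xi)$, so the flux is at most $e^\theta\N^2$. Thus $E_P\le C\N_1^2$ while $\theta\le1$ and $z_b\ge6$.

Fix a small $s_-$, and let $t_-$ be the corresponding time on the brane. For $t\ge t_-$, one has $z_b\asymp K^2/t$, $V\equiv\tanh\theta\asymp z_b/t$ and $z_b/\sqrt t\asymp s^{3/2}$. The function
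\beq
\Psi_0=\sqrt2\,e^{-it}z^{-3/2}\big[z_b+\gamma(z^2-z_b^2)\big]\zeta(z/\sqrt t),\qquad
\gamma=-\frac{V(i+V/z_b)}{2(1-V^2)},
\eeq
satisfies the Neumann condition $h_z=Vh_t$ exactly. When it is inserted in (\ref{poincare}), the leading terms combine into $4\gamma+2iV=O(V^2/z_b+V^3)$. The residual is $z^{-3/2}O(z_b(1+z^2)/t^2)$ on $z\le\sqrt t$, and its norm is $O(t^{-2}+z_bt^{-3/2})$. With $g_0=\sqrt2\,z_bz^{-3/2}$, the Wronskian $W_0$ of $\Psi_0$ and $\psi$ at constant $t$ therefore satisfies
\beq
\begin{split}
|dW_0/dt|&\le C(t^{-2}+z_bt^{-3/2})\sqrt{E_P},\\
W_0&=e^{it}\int g_0(\psi+i\psi_t)\,dz+O(s^{3/2}+t^{-1})\sqrt{E_P}.
\end{split}
\label{W0}
\eeq
Up to the time when $z_b=6$, it changes by $O(s_-^{3/2}+1/t_-)\N_1$.

For $z_b\le6$, write $\psi=g_0\int g_0\psi\,dz+z^{-3/2}h^\perp$, so that $\int z^{-3}h^\perp dz=0$. The Schwarz inequality gives $|h^\perp(z)-h^\perp(z_b)|\le z^2\sqrt{E_P}/2$. Integrate this against $z^{-3}$ from $z_b$ to $12$, and bound the integral of $z^{-3}h^\perp$ beyond $12$ by $C\sqrt{E_P}$. The result is $|h^\perp(z_b)|\le Cz_b^2\ln(12/z_b)\sqrt{E_P}$. Together with (\ref{W0}), it implies
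\beq
\psi_b=\sqrt{2/z_b}\;{\rm Re}(e^{-it}W_0)+O(\sqrt{E_P}).
\label{trace}
\eeq
On the other hand, the boundary condition gives the exact balance
\[
dE_P/dt=V\big[\psi^2-(1-V^2)\psi_t^2\big]_b\le CV\big(|W_0|^2/z_b+E_P\big).
\]
Since $V\,dt=-dz_b$, this integrates to $E_P\le C\ln(12/z_b)(\N_1^2+\sup|W_0|^2)$, the supremum being taken up to the current time. As $t\gtrsim K^2$ in this period, (\ref{W0}) bounds the remaining variation of $W_0$ by $CK^{-1}(\N_1+\sup|W_0|)$. Hence $W_0$ is bounded by $C\N_1$ and has a limit $A$. Equation (\ref{trace}), with $\sqrt2\,z_b/K^2\simeq1/\eta$, then gives (\ref{defA}).

It remains to express $W_0(t_-)$ in terms of $\phi$. On the support of $\Psi_0$, the slices $t=t_-$ and $s=s_-$ are separated by a time $O(\theta\sqrt t)=O(1)$. The two Wronskians thus differ by $o(1)\N_1$ as $K\to\infty$. On the second slice, $\partial_\eta\Psi_0=-i\Psi_0+o(1)$ in norm, and $\lambda^{1/2}g_0\to g$. The phase $t-\eta=O(s^3+sy)$, and the phase $\lambda\dot\lambda y^2/2\to y^2/4s$ in (\ref{bn}), each change $g$ by $O(s^{3/2})$ in norm. So do the cutoff and the term in $\gamma$. Using (\ref{Phi}), one obtains
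\beq
A=\langle\Phi,\phi\rangle(s_-)+\big[O(s_-^{3/2})+o(1)\big]\N_1 .
\label{late}
\eeq

The result {\bf a} now follows. Given a tolerance, choose $s_-$ small, and $N$ so large that $\sum_{n>N}|d_n|^2$ is small. Then choose $s_+$ so large that the norm in (\ref{dn}) and $\sum_{n\le N}C_n/s_+$ are small. Let $\eps(\eta_1)$ and $\delta(\eta_1)$ tend to zero, which forces $K\to\infty$ and $s(\eta_1)\to\infty$. Equations (\ref{late}), (\ref{transport}), (\ref{dn}) and (\ref{adiabatic}) replace $A$ successively by $\langle\Phi,\phi\rangle(s_-)$, by $\langle\Phi,\phi\rangle(s_+)$, by $\sum_{n\le N}d_nb_n(s_+)$ and by $\sum_{n\le N}d_nb_n(\eta_1)$. Each error is an arbitrarily small multiple of $\N_1$. The same is true of the terms $n>N$, because $\sum|b_n|^2\le\N_1^2$. This proves (\ref{resa}).

\section{Hubble crossing and the primordial spectrum}

Consider sources $S_K$ supported in $\eta\le\eta_0$, which converge to $S$ in the norm $\int\|S\|\,d\eta/\eta$ when $K\to\infty$. A fixed source is the case $S_K=S$. By (\ref{source}), the retarded solutions exist and depend continuously on the source, uniformly in $K$.

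On compact subsets of $0\le\xi<\eta$, the problem (\ref{wave}), (\ref{robin}) converges smoothly to
\beq
\psi_{\eta\eta}-\psi_{\xi\xi}+\Big(\frac{\eta+\xi}{\eta-\xi}\Big)^{4/3}\psi=S,\qquad
\psi_\xi=-\frac{\psi}{2\eta}\quad\hbox{at }\xi=0 .
\label{early}
\eeq
For a smooth source of compact support, the solution stays away from the horizon, and thus converges at any fixed $\eta$ to the solution of (\ref{early}). By density, $\psi$ and $\psi_\eta$ converge in $L^2$ for all the sources considered.

In the same limit, $\delta\to0$, $\lambda\to\frac12(3\eta)^{1/3}$ and $\beta K^{1/3}-s\to4\lambda$. Therefore $e^{i\alpha_n\beta K^{1/3}}b_n(\eta)$ has a limit $c_n(\eta)$. By (\ref{adiabatic}), $c_n(\eta)$ converges when $\eta\to\infty$, to
\beq
c_n=\lim_{\eta\to\infty}e^{i\eta+4i\alpha_n\lambda}\int\lambda^{-1/2}e_n(\xi/\lambda)\,(\psi+i\psi_\eta)\,d\xi ,
\label{cn}
\eeq
where $\psi$ solves (\ref{early}). The sums $\sum|c_n(\eta)|^2$ are bounded by (\ref{source}), so that $\sum|d_n|\,|c_n(\eta)-c_n|\to0$. Taking $K\to\infty$ and then $\eta_1\to\infty$ in (\ref{resa}) proves (\ref{resb}).

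To define the primordial mode, let $v_0$ be the limit of $t_b+z_b$ at the big bang, and set
\[
h_0=(1+r)e^{-r},\qquad r^2=z^2-(t-v_0)^2 .
\]
This solves the bulk equation, which reduces to $h_0''-2h_0'/r-h_0=0$. It is the de Sitter zero mode of \cite{lmw}, continued across the light cone $r=0$ with the sign that decays into the bulk. The primordial mode is the solution which reduces to $h_0$ at early times, in the sense that the difference has $\N=O(\eta^2)$. It is unique, because Section 3 allows $\N$ to grow at most linearly for $\eta\le1$.

To construct it, put
\[
\psi_0=K^2z^{-3/2}\zeta(\eta)\big[h_0+\zeta(2\xi/\eta)(1-h_0)\big],
\]
which satisfies (\ref{robin}), and add the retarded solution for $S_K=-L\psi_0$. On $\eta\le1$, when $K\to\infty$,
\[
K^2z^{-3/2}\to\sqrt{3(\eta-\xi)},\qquad r^2\to\tfrac97(\eta+\xi)^{7/3}(\eta-\xi)^{-1/3},
\]
with ratios tending uniformly to $1$. For $\eta\le1/2$, the source is supported in $\xi\le\eta/2$, where $1-h_0=O(\eta^2)$, and thus $\|S_K\|=O(\eta)$. For $1/2\le\eta\le1$, it is uniformly bounded, since $h_0$ decays exponentially at the horizon. The sources $S_K$ therefore converge in the required norm, by dominated convergence. Equation (\ref{source}) gives $\N=O(\eta^2)$ for the correction, and hence $h=1+O(\eta^2)$ on the brane. This completes the proof of {\bf b}.

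\section{Interference between the levels}

Suppose that only finitely many $d_n$ are non-zero. For each of these levels, (\ref{schr}) has a formal solution $e^{i\alpha_ns}\sum_js^{-j}p_j(y)$, with $p_0=e_n$ and rapidly decreasing $p_j$. Indeed, the order $j$ reads
\[
(-\partial_y^2+y-\alpha_n)p_j=i(j-1)p_{j-1}+\cdots,\qquad p_j'(0)=-\tfrac32p_{j-2}(0),
\]
where the dots involve polynomials times $p_0,\dots,p_{j-4}$. For $j\ge2$, its solvability condition fixes the component of $p_{j-1}$ along $e_n$. Truncate the series at a high order, and correct the boundary condition by a term of the next order. Unitarity and (\ref{dn}) then show that $\Phi$ is approximated by such sums to any power of $1/s$. In particular,
\beq
\|\Phi(s)\|_{L^2(y>s^2)}=O(s^{-N})\quad\hbox{for every }N .
\label{decay}
\eeq

This is contradicted by testing $\Phi$ against a fast wave packet. Let $u\ge0$ be a non-zero smooth function supported in $(1,2)$, and let $M$ be large. With $x=M(y+s^2)$ and $\tau=M^2s$, the function
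\[
\Theta=M^{1/2}e^{i(sy+s^3/3)}\int u(\nu)\sqrt{\nu x}\,J_2(\nu x)\,e^{i\nu^2\tau}d\nu
\]
solves the differential equation in (\ref{schr}) and has norm at most $\|u\|$. The integral is of the form $x^{5/2}G(x,\tau)$, with $G(0,\tau)=\frac18\int u\,\nu^{5/2}e^{i\nu^2\tau}d\nu$. By Poisson's representation of $J_2$ and non-stationary phase, $G$ and its derivatives decrease faster than any power of $\tau$ for $x\le\tau$. This range includes $y\le s^2$ as long as $s\le M/2$.

The defect in the boundary condition, $q=(\Theta_y+3\Theta/2s^2)|_{y=0}$, thus satisfies for $s\le M/2$
\[
M^3q\to4\tau^3G(0,\tau),\qquad |q|+s|q_s|\le C_NM^{-3}\tau^3(1+\tau)^{-N},
\]
where the limit is at fixed $\tau$. Set $Y=y\,\zeta(y/s^2)$ and $\tilde\Theta=\Theta-qY$, which satisfies the boundary condition. Then
\[
\frac d{ds}\langle\tilde\Theta,\Phi\rangle=-i\big\langle(i\partial_s+\cH)(qY),\Phi\big\rangle .
\]
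The function $(\cH-y)Y$ has norm $O(1/s)$, and Green's formula shows that its scalar product with $g$ is $g(0)=\sqrt2/s$. By (\ref{Phi}), for $s\le1$ the right hand side is therefore
\[
-i\sqrt2\,\bar q/s+O\big((|q|+s|q_s|)\,s^{1/2}\big).
\]
For $1\le s\le M/2$, it is smaller than any power of $1/M$. Moreover $\langle\tilde\Theta,\Phi\rangle\to0$ when $s\to0$, since $g$ concentrates at the origin. Dominated convergence gives
\beq
\lim_{M\to\infty}M^3\langle\tilde\Theta,\Phi\rangle\big|_{s=M/2}
=-4\sqrt2\,i\int_0^\infty\tau^2\,\overline{G(0,\tau)}\,d\tau
=\sqrt2\int\frac{u(\nu)\,d\nu}{\nu^{7/2}}>0 .
\label{tail}
\eeq
At $s=M/2$, the function $\tilde\Theta$ is negligible on $y\le s^2$. Hence the norm in (\ref{decay}) is at least a constant times $s^{-3}$. This contradiction shows that infinitely many $d_n$ are non-zero.

Consider now the almost periodic function ${\cal A}(x)=\sum c_nd_ne^{-i\alpha_nx}$. The variance of $|{\cal A}|^2$ over $x$ is a continuous polynomial of the real source $S$. To see that it does not vanish identically, choose two levels with $d_nd_{n'}\ne0$. At a large time $\eta_1$, take data for (\ref{early}) with $\phi=(e_n+e_{n'})\zeta(2\xi/\eta)$, for which $\N=O(1)$. Switching on this solution smoothly just before $\eta_1$ defines a source of compact support. By (\ref{resa}), the corresponding ${\cal A}$ is uniformly close to a sum of two harmonics of amplitudes $|d_n|$ and $|d_{n'}|$, and its modulus is not constant. The variance is therefore positive on an open dense set of sources whenever $\eta_0\ge\eta_1$. For these, $|A(K)|$ has no limit, which proves {\bf c}.

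One can finally compare with the numerical work. The fit of \cite{hkt} is
\[
|h/h_{\rm ref}|=0.76\,(f/f_{\rm crit})^{-0.67},
\]
where $h_{\rm ref}$ solves the four-dimensional wave equation on the modified background, and $f/f_{\rm crit}=(\sqrt2-1)^{1/4}K$. For large $K$, one has $h_{\rm ref}=\Gamma(5/6)(\eta/2)^{1/6}J_{-1/6}(\eta)$ near Hubble crossing, and its amplitude decreases as $1/a$ afterwards. Equation (\ref{defA}) then gives
\[
|h/h_{\rm ref}|\simeq1.06\,|A|\,(f/f_{\rm crit})^{-2/3}.
\]
The exponent agrees, and the fit corresponds to $|A|\simeq0.7$. This is numerical evidence that the primordial series (\ref{resb}) does not vanish.

The size of the fringes can only be estimated. Reading (\ref{tail}) as an energy distribution suggests $|d_n|^2\approx\pi\alpha_n^{-9/2}$ at large $n$, although I have not proved this. If the estimate remains indicative down to $n=1$, the lowest level carries nearly all the weight and the fringes are small, which would be consistent with a good power law fit. Their phases are fixed by (\ref{resb}), while their amplitudes require the solution of (\ref{schr}) and (\ref{early}).

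\end{document}
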